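# Inflation from the vacuum of fermions with curvature-dependent mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** A classical Dirac field with mass linear in the Ricci scalar has been proposed as the source of inflation, with $n_s=0.97$ and $r=0.08$. We show that this solution has less than one $e$-fold during which the graviton is not a ghost. We then show that the same action inflates successfully when the fermions are quantized and left in their vacuum. The vacuum condensate does not dilute, and it generates the whole inflationary sector, with no inflaton and no bare $R^2$ term. For a general class of ultraviolet thresholds the resulting theory is ghost-free, exits inflation, and departs from the Starobinsky model in the direction of larger $n_s$. The same coupling reheats the universe, so the number of $e$-folds is an output. For sixteen fermions and a threshold at $0.31$ of the reduced Planck mass we obtain $n_s=0.973$, $r=0.0046$ and $T_{\rm rh}\simeq3\times10^{11}$ GeV, in agreement with current CMB and BAO data.

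## I. Introduction

Inflation explains the flatness and homogeneity of the universe [1] and the origin of its structure [2], and its models are now tightly constrained. Planck, ACT, SPT and BICEP/Keck give $n_s=0.9682\pm0.0032$ and $r<0.034$. Adding DESI gives $n_s=0.9728\pm0.0029$ [3], about $3\sigma$ above the prediction of the Starobinsky $R^2$ model [4].

In the covariant canonical gauge theory of gravity, Dirac fermions acquire the mass [5]

$$m_{\rm eff}=m_0+\lambda R,\qquad \lambda=\frac{\xi}{6\kappa^2},\tag{1}$$

with $\kappa^2=8\pi G_N$. Benisty et al. [6] added a classical spinor with this mass to general relativity. They found an early de Sitter phase and reported $n_s=0.97$ and $r=0.08$, leaving reheating open. This value of $r$ is now excluded.

Other fermionic models have been studied. Minimally coupled classical spinors give an unacceptable spectrum [7], while four-fermion interactions can produce a composite inflaton [8,9]. The recent condensate model of Ref. [10] gives $n_s\simeq0.9649$ and $r\simeq0.0036$. It takes the $R^2$ coefficient and the number of $e$-folds as inputs.

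The Starobinsky tilt can be raised by $R^3$ or $R^4$ terms [11], but these must be negative and very small, which is hard to motivate [12]. The work closest to ours is that of Ellis et al. [13]. They showed that a Yukawa loop added to a bare $R^2$ model raises $n_s$ and links it to the reheating temperature. They also wrote down the operator $R\bar\psi\psi$, but set its coefficient to zero in their loop estimate. The idea of inducing gravitational terms from matter loops is due to Sakharov [14], and it has been applied to the $R^2$ term using non-minimally coupled scalars [15].

Here we show that the single coupling (1) produces the $R^2$ term, the correction with the required sign, and the reheating. The correction has the observed size when the ultraviolet threshold lies slightly below the Planck mass. To our knowledge this mechanism is new.

In Section II we show why the classical condensate fails and derive the effective action of the vacuum. Section III treats the background and reheating, and Section IV the perturbations and the size of the neglected terms. Section V contains our conclusions.

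## II. The model

### A. Spinors in curved spacetime

We set $\kappa=1$ and use the flat FLRW metric, for which $R=6(\dot H+2H^2)$. The action is that of Ref. [6] with $N_f$ identical fermions,

$$\mathcal S=\int d^4x\sqrt{-g}\,\Big[\frac R2-\rho_\Lambda+\sum_{j=1}^{N_f}\bar\psi_j\big(i\Gamma^\mu D_\mu-m_{\rm eff}\big)\psi_j\Big].\tag{2}$$

We write $S=\sum_j\bar\psi_j\psi_j$. The total coefficient of $R/2$ is $F=1-2\lambda S$, so the two-derivative action of tensor modes is

$$\frac18\int dt\,d^3x\;a^3F\left[\dot h_{ij}^2-a^{-2}(\partial h_{ij})^2\right].$$

A healthy graviton therefore requires $F>0$.

### B. The classical condensate

For classical spinors the Dirac equation gives $S=C/a^3$. We allow a general mass function $m(R)$, an extension suggested in Ref. [6]. Then $F=1-2m'(R)S$, and the field equations are

$$3FH^2+3H\dot F=\tfrac12(F-1)R+mS+\rho_\Lambda,\qquad \ddot F-H\dot F+2F\dot H=-mS.\tag{3}$$

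Consider first the linear law (1), with $\tilde\xi=\xi C>0$ and $\sigma=m_0C/\rho_\Lambda>0$. Equation (3) reproduces the Friedmann equation of Ref. [6], and

$$H^2=\rho_\Lambda\frac{a^3+\sigma}{3a^3+2\tilde\xi},\qquad \epsilon\equiv-\frac{\dot H}{H^2}=\frac{3\sigma}{2(a^3+\sigma)}-\frac{3\tilde\xi}{3a^3+2\tilde\xi},\qquad F=1-\frac{\tilde\xi}{3a^3}.\tag{4}$$

The condition $\epsilon=1$ is equivalent to

$$P(a^3)\equiv6a^6+(10\tilde\xi-3\sigma)a^3+4\sigma\tilde\xi=0 .$$

The discriminant is $(3\sigma-50\tilde\xi)(3\sigma-2\tilde\xi)$, and positive roots exist only for $3\sigma\ge50\tilde\xi$. In that case $P(10\tilde\xi/3)=2\tilde\xi(50\tilde\xi-3\sigma)\le0$, so inflation has ended by $a^3=10\tilde\xi/3$. Since $F>0$ requires $a^3>\tilde\xi/3$, the number of ghost-free $e$-folds obeys

$$N_{F>0}\le\tfrac13\ln10\simeq0.77 .\tag{5}$$

Moreover, the observables of Ref. [6] were evaluated at $a^3=2\tilde\xi/3$. If inflation ends, Eq. (4) gives $\epsilon\ge9/13$ there, which is incompatible with $r=16\epsilon=0.08$.

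A nonlinear $m(R)$ does not give a slow-roll attractor either. Neglect $\rho_\Lambda$ and let $n=\ln a$. Suppose that $F>0$ and that the first two $n$-derivatives of $\ln H$ and $\ln F$ are $O(\delta)$, with $\delta\ll1$. The second of Eqs. (3) gives $mS=O(\delta)FH^2$, and the first then gives $F=2+O(\delta)$.

Define $q=\partial\ln R/\partial\ln F$ at fixed $S$. Differentiating $F-1=-2m'(R)S$ along the solution gives

$$\frac{d\ln R}{dn}=q\left[\frac{3(F-1)}{F}+\frac{d\ln F}{dn}\right],$$

so $q=O(\delta)$. We now linearize the first of Eqs. (3), together with $dH^2/dn=R/3-4H^2$, in $(\ln F,\ln H^2)$. Up to $O(\delta)$ the evolution matrix is

$$\begin{pmatrix}1&-1\\4q&-4\end{pmatrix},$$

with eigenvalues $1$ and $-4$. Deviations from such a stage grow as $a$. The cause is the dilution of $S$, which forces $q\simeq0$, whereas slow roll needs $q\simeq1$.

### C. Effective action of the vacuum

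We now quantize the fermions and work at leading order in $1/N_f$, where the metric is classical. Since (1) is a dimension-five coupling, the theory needs an ultraviolet threshold. We describe it by a weight $w(s)$ in the Euclidean proper-time integral,

$$W=\frac{N_f}{2}\int_0^\infty\frac{ds}{s}\,w(s)\,{\rm Tr}\,e^{-s\mathcal D^\dagger\mathcal D},\qquad \mathcal D^\dagger\mathcal D=-\nabla^2+\frac R4+m^2-\Gamma^\mu\partial_\mu m,\tag{6}$$

where $m=m_{\rm eff}$ and the metric is the one in (2). We assume only that the weight suppresses short proper times and leaves long ones intact:

$$0\le w\le1,\qquad \Lambda^2\equiv\int_0^\infty\frac{w\,ds}{s^2}<\infty,\qquad \tau\equiv\int_0^\infty(1-w)\,ds<\infty .\tag{7}$$

The heat-kernel expansion [16], to second order in derivatives and to all orders in $x=m^2$, is

$${\rm Tr}\,e^{-s\mathcal D^\dagger\mathcal D}=\int\frac{\sqrt g\,e^{-sx}}{4\pi^2s^2}\Big[1-\frac{sR}{12}+\Big(\frac{s^2}{2}-\frac{s^3x}{3}\Big)(\partial m)^2+\dots\Big].$$

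With $I_k(x)=\int_0^\infty ds\,s^{k-3}\,w\,e^{-sx}$, the induced Lagrangian is

$$\mathcal L_{\rm ind}=-\frac{N_f}{8\pi^2}\Big[I_0-\frac{R}{12}I_1+\Big(\frac{I_2}{2}-\frac{xI_3}{3}\Big)(\partial m)^2+\dots\Big].\tag{8}$$

The constants $I_0(0)$ and $I_1(0)$ are absorbed into the measured $\rho_\Lambda$ and $G_N$, and the measured $\rho_\Lambda$ is negligible during inflation. We take $m_0$ to be small and drop it. The effect of $m_0$, and of the remaining terms after $I_0$, is estimated in Section IV.

The total Lagrangian is then $f(R)/2$, with

$$f=R+B(x),\qquad B(x)=\frac{N_f}{4\pi^2}\int_0^xI_1(x')\,dx',\qquad x=\lambda^2R^2.\tag{9}$$

The condensate has the familiar gap-equation form [17],

$$\langle S\rangle=-\frac{\partial\mathcal L_{\rm ind}}{\partial m}=-\frac{N_f}{4\pi^2}\,\lambda R\,I_1,\qquad F=f'=1-2\lambda\langle S\rangle .\tag{10}$$

It follows the curvature instead of diluting, and for $R>0$ its sign makes $F>1$.

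The function $I_2+\ln x$ has derivative $\int(1-w)e^{-sx}ds$, which lies in $[0,\tau]$. It therefore has a limit at $x=0$, which we call $\ln\mu^2$. With $L=\ln(\mu^2/x)$ and $I_1'=-I_2$, we obtain

$$0\le I_2-L\le\tau x,\qquad 0\le\Lambda^2-x(L+1)-I_1\le\tfrac12\tau x^2.\tag{11}$$

One more integration gives, with $\theta=x/\Lambda^2$,

$$f=R+\frac{R^2}{6M^2}\Big[1-\frac\theta2\Big(L+\frac32\Big)+O(\tau\Lambda^2\theta^2)\Big],\qquad \frac1{6M^2}=\frac{N_f\lambda^2\Lambda^2}{4\pi^2}.\tag{12}$$

The weight enters only through $\Lambda$ and, logarithmically, through $\mu$. No $R^3$ term appears in (9), because the determinant is even in $m$.

We use two examples. A sharp cutoff has $\mu^2=e^{-\gamma_E}\Lambda^2$ and $\tau\Lambda^2=1$. The smooth weight

$$w=\big(1-e^{-s\Delta^2}\big)^2\tag{13}$$

has $\Lambda^2=2\Delta^2\ln2$, $\mu^2=\Lambda^2/(4\ln2)$ and $\tau\Lambda^2=3\ln2$.

The weight (13) can also be produced by physical fields. For each light fermion, add eight real scalars of squared mass $m^2+\Delta^2+R/4$ and one Dirac fermion with mass term $m+i\sqrt2\,\Delta\gamma_5$. They contribute $-2e^{-s\Delta^2}$ and $e^{-2s\Delta^2}$ to the weight of the first two terms in (8). The function $B$ is then finite without any regulator, although the derivative terms still need renormalization.

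## III. Background evolution

In this section we establish the stability of the theory (9), the exit from inflation, and the reheating. From (9) and (12),

$$f''=\frac{I_1-2xI_2}{3M^2\Lambda^2},\qquad f'''=-\frac{2\lambda^2R}{3M^2\Lambda^2}\,(3I_2-2xI_3).$$

Since $w\le1$ we have $xI_3\le1$, and (11) gives

$$3M^2f''\ge1-\theta(3L+1)-\tfrac52\tau\Lambda^2\theta^2,\qquad 3I_2-2xI_3\ge3L-2 .\tag{14}$$

Choose $R_{\max}$ so that both right-hand sides are positive there. Then $f'''<0$ on $(0,R_{\max}]$, and since $f''$ is even,

$$f''>0\ \text{ for }|R|\le R_{\max},\qquad f'''<0\ \text{ for }0<R\le R_{\max}.\tag{15}$$

In both examples we may take $R_{\max}$ at $\theta=0.1$, far above the values $\theta<10^{-3}$ needed below. We also require $F(R_{\max})\ge2$, which will hold by a wide margin.

On the branch $F>0$, the metric $Fg_{\mu\nu}$ obeys Einstein's equations with one canonical scalar [18], where

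$$\phi=\sqrt{\tfrac32}\ln F,\qquad V=\frac{RF-f}{2F^2},\qquad \frac{dV}{d\ln F}=\frac{2f-RF}{2F^2}.\tag{16}$$

By (15), $F$ increases with $R$, so the map is invertible. There is no ghost, and both scalar and tensor modes propagate at the speed of light.

The potential is positive for $R\neq0$, because $RF-f=\int_0^R\rho f''(\rho)\,d\rho$. To find its slope, define $D=B-xB'$. This is positive, since $B(0)=0$ and $B''\propto-I_2<0$. Using $R(F-1)=2xB'$, we have

$$RF-f=xB'-D,\qquad 2f-RF=R+2D .\tag{17}$$

For $R>0$ the slope is therefore positive. For $R<0$, positivity of $RF-f$ gives $2D<2xB'=|R|(1-F)<|R|$, so the slope is negative. Finally, $F-1$ is odd and $F(R_{\max})\ge2$, so $F$ reaches zero within the range, and there $V\to\infty$. Thus $V$ has no hilltop and no false vacuum, and its only critical point is the minimum $V\simeq M^2\phi^2/2$.

Now take any expanding solution with Einstein-frame energy density $\rho=\dot\phi^2/2+V<V(R_{\max})$. Since $\dot\rho=-\sqrt{3\rho}\,\dot\phi^2\le0$, it stays in a compact region where (15) holds. The only invariant subset of $\dot\rho=0$ is $\phi=\dot\phi=0$, so by LaSalle's principle the solution tends to that point. **Every such solution is ghost-free throughout and ends in oscillations about flat space.** This conclusion does not use the slow-roll approximation.

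The oscillations decay through the coupling (1). Near the minimum $R\simeq\sqrt6M^2\phi$, so the Einstein-frame mass $m/\sqrt F$ contains a Yukawa coupling $Y=\sqrt6\,\lambda M^2$. For $m_0\ll M$, Eq. (12) gives the decay rate

$$\Gamma_\phi=\frac{N_fY^2M}{8\pi}=\frac{\pi M^3}{2\Lambda^2},\tag{18}$$

in which both $\xi$ and $N_f$ have canceled.

We assume that the fermions promptly decay or annihilate into Standard Model particles. Non-perturbative production during the first oscillations is Pauli blocked, and we neglect it. Radiation then dominates from $\rho_R=3\Gamma_\phi^2$, at the temperature

$$T_{\rm rh}=\Big(\frac{90}{\pi^2g_*}\Big)^{1/4}\sqrt{\Gamma_\phi},\qquad g_*=106.75 .\tag{19}$$

For a matter-like oscillation stage, the pivot $k_*=0.05\,{\rm Mpc}^{-1}$ leaves the horizon at [13,19]

$$N_*=61.10+\frac14\ln\frac{V_*^2}{\rho_e}+\frac1{12}\ln\frac{\rho_R}{\rho_e},\tag{20}$$

where $\rho_e=3V_e/2$ is the density at the end of inflation.

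The later history is standard. At nucleosynthesis $|F-1|\lesssim H^2/M^2<10^{-70}$ for the value of $M$ found below, so BBN places no constraint on $\xi$.

## IV. Perturbations

Since (16) is a canonical single-field model, the usual slow-roll spectra apply. We define

$$u=\frac{d\ln V}{d\ln F}=\frac{2f-RF}{RF-f},\qquad q=\frac{d\ln R}{d\ln F}=\frac{F}{Rf''}.$$

From $u+2=RF/(RF-f)$ it follows that $du/d\ln F=(u+2)(q-1-u)$. The slow-roll parameters are $\epsilon_V=u^2/3$ and $\eta_V=\frac23(u^2+du/d\ln F)$. Hence

$$n_s=1-\tfrac23u^2+\tfrac43(u+2)(q-1-u),\qquad r=\tfrac{16}3u^2,\qquad A_s=\frac{V}{8\pi^2u^2}.\tag{21}$$

The number of remaining $e$-folds obeys $dN=3\,d\ln F/(2u)$, and inflation ends at $u=\sqrt3$.

We first determine the sign of the departure from the Starobinsky model. Let $K=q-1-u/2$. The derivative of $2(RF-f)-R^2f''$ is $-R^2f'''$, so

$$K=\frac{F\,[\,2(RF-f)-R^2f''\,]}{2Rf''(RF-f)}=-\frac{F\int_0^R\rho^2f'''(\rho)\,d\rho}{2Rf''(RF-f)}>0\tag{22}$$

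by (15). In terms of $K$,

$$n_s-1=-\tfrac43u(1+u)+\tfrac43(u+2)K,\qquad \frac{du}{dN}=\tfrac23u\Big[-u-\frac{u^2}2+(u+2)K\Big].\tag{23}$$

The Starobinsky model is the case $K=0$. The first relation shows that **$n_s$ exceeds the Starobinsky value at equal $r$**. The second, by comparison of solutions with the same $u(0)=\sqrt3$, shows that $r$ exceeds the Starobinsky value at equal $N$. Both statements hold on $0<R\le R_{\max}$ for every weight obeying (7), and for either sign of $\xi$.

To obtain the size of the effect, we introduce

$$y=\frac R{3M^2},\qquad \theta=\frac{6\pi^2M^2}{N_f\Lambda^4}\,y^2,\qquad z=\tfrac14\,y\,\theta\,(2L+1),\tag{24}$$

where $L=\ln[\mu^2/(\Lambda^2\theta)]$ and we used (12) to eliminate $\lambda$. Dropping the $O(\theta^2)$ remainder in (12), we find

$$F=1+y\,[1-\theta(L+1)],\qquad V=\frac{3M^2y^2}{4F^2}\Big[1-\frac\theta4(6L+5)\Big],$$

$$u=\frac{2(1+z)}{y\,[1-\theta(6L+5)/4]},\qquad q=\frac{F}{y\,[1-\theta(3L+1)]}.\tag{25}$$

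Inflation ends at $y_e=2/\sqrt3$, where $\rho_e=0.323M^2$. The $e$-fold integrand is

$$\frac{dN}{dy}=\frac{3}{2yqu}\simeq\frac34\,\frac{y}{1+y}\,\frac{1-\theta(14L+5)/4}{1+z}.$$

The definitions give $z(vy)=z(y)\,v^3(1-b\ln v)$, with $b=4/(2L+1)$. Expanding in $z$ and integrating over $v$,

$$\frac43N\simeq y-y_e-\ln\frac{1+y}{1+y_e}-y\Big[\Big(\frac14+\frac b{16}\Big)z-\Big(\frac17+\frac{2b}{49}\Big)z^2+\frac{z^3}{10}\Big]-2z .\tag{26}$$

For the values used below, the omitted terms change $N$ by less than $0.1$.

The structure is clearest at leading order in $1/N$. With $p=2-b$ and $J=\int_0^1dv/[1+z(vy)]<1$,

$$1-n_s\simeq\frac2N\,J\,(1-pz),\qquad r\simeq\frac{12}{N^2}\,J^2(1+z)^2 .\tag{27}$$

Thus $n_s$ is also raised at equal $N$. The amplitude $A_s=2.1\times10^{-9}$ fixes $M\simeq1.4\times10^{-5}$, and then (24) gives $z_*\simeq0.02/(N_f\Lambda^4)$. The shift preferred by DESI corresponds to $z_*\simeq0.14$, that is, to $\Lambda\simeq0.6\,N_f^{-1/4}$ in reduced Planck units.

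Table I lists three solutions for $N_f=16$ and the weight (13). For each $\theta_*$, the value of $y_*$ is fixed by equating (20) and (26). The amplitude gives $M$, Eq. (24) gives $\Lambda$, and Eq. (12) gives $\xi$. As a check, the middle row has $L=6.581$, $F=78.505$, $u=0.029411$, $q=1.019638$, $V_*=1.434\times10^{-10}$ and $\Gamma_\phi=4.6\times10^{-14}$.

**Table I.** Direct evaluation of Eqs. (18)–(21) and (24)–(26), in reduced Planck units.

| $10^4\theta_*$ | $y_*$ | $z_*$ | $10^5M$ | $\Lambda$ | $10^{-5}\lvert\xi\rvert$ | $T_{\rm rh}$ (GeV) | $N_*$ | $n_s$ | $r$ |
|---|---|---|---|---|---|---|---|---|---|
| 2.5 | 76.3 | 0.074 | 1.34 | 0.353 | 8.1 | $2.3\times10^{11}$ | 52.5 | 0.9686 | 0.0043 |
| 5.0 | 77.8 | 0.138 | 1.40 | 0.306 | 9.0 | $2.8\times10^{11}$ | 52.6 | 0.9730 | 0.0046 |
| 6.5 | 78.6 | 0.174 | 1.43 | 0.291 | 9.2 | $3.1\times10^{11}$ | 52.6 | 0.9754 | 0.0048 |

The first two rows match the CMB and CMB+DESI values of Ref. [3]. The third matches the Planck+ACT+DESI value $0.9752\pm0.0030$ [20]. At the same $N_*$ the Starobinsky model gives $n_s=0.9634$ and $r=0.0038$. Once $n_s$ is given, the model predicts

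$$r\simeq0.0046+0.085\,(n_s-0.973)\tag{28}$$

over this range. It also predicts a running $dn_s/d\ln k\simeq-\frac{32}{9}(1+z)[1+y\theta(2L-3)]/y^2\simeq-10^{-3}$.

These predictions depend little on the remaining choices. At fixed $N_f\Lambda^4$, the number of fermions enters only through a shift $\frac1{12}\ln(N_f/16)$ of $N_*$, with $T_{\rm rh}\propto N_f^{1/4}$. Replacing (13) by a sharp cutoff raises $L$ by $0.44$. This is compensated by a change of about $2\%$ in $\Lambda$, and it alters (28) by less than $1\%$. Higher slow-roll orders affect $n_s$ at the level of $10^{-3}$ and $r$ by a few percent.

We finally estimate the terms dropped from (8), using the middle row. There $R_*=4.6\times10^{-8}$, $m_*=6.8\times10^{-3}$ and $H_*=6.2\times10^{-5}$ in the original frame.

1. The fermions are heavy, with $m_*/H_*\simeq110$. The derivative expansion is therefore controlled and particle production is exponentially small. When $m$ later oscillates through zero, the infrared part of the loop is small compared with the $\Lambda^2m^2$ term, and its absorptive part gives (18).
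2. The $x$-dependent part of $RI_1$, relative to the retained $x^2L$ term, is $R/(6x)\simeq2\times10^{-4}$.
3. The $(\partial m)^2$ term changes the kinetic term of $\phi$ by a fraction $LR/(6\Lambda^2)\simeq5\times10^{-7}$. Induced curvature-squared terms have coefficients at most of order one, compared with $1/(12M^2)\simeq4\times10^8$. As usual, we treat such higher-derivative terms perturbatively [21].
4. A rest mass $m_0\ll M$ adds constant and linear terms, which are absorbed into $\rho_\Lambda$ and $G_N$. It changes the $x^2L$ term at relative order $m_0/m_*\lesssim10^{-3}$.
5. Exchange of curvature fluctuations between fermions acts as a contact interaction of strength $6\lambda^2M^2=4\pi^2/(N_f\Lambda^2)$. Its loops are suppressed by $1/N_f$, which is why we took $N_f$ large.

## V. Conclusions

We have reconsidered inflation from fermions with the mass (1). The classical condensate of Ref. [6] gives at most $0.77$ ghost-free $e$-folds, and no other mass function turns it into a slow-roll attractor.

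The vacuum condensate of the same action succeeds. It induces an $f(R)$ theory with $f''>0$ and $f'''<0$ throughout the inflationary range, for any threshold obeying (7). The first inequality, together with the concavity of $B$, gives stability and a graceful exit. The second raises the tilt. The $R^2$ coefficient, the sign of its correction, and the reheating rate, which are independent inputs in phenomenological models, all follow here from one coupling. With $\xi$ fixed by the amplitude and $N_f\Lambda^4\simeq0.14$, we find $n_s=0.973$ and $r=0.0046$. This value of $r$ is seventeen times smaller than that of Ref. [6].

The result is obtained in an effective theory, at leading order in $1/N_f$ and in slow roll. The threshold $\Lambda$ is fitted and $\xi$ is large. We assumed that no comparable bare higher-curvature terms are present, and we did not address initial conditions above $R_{\max}$. Computing the $1/N_f$ corrections, and embedding the mechanism in the full metric-affine theory, are natural next steps.

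The relation (28) can be tested. For $n_s$ in the currently preferred range it places $r$ between $0.004$ and $0.005$, several times the sensitivity $\sigma(r)\simeq10^{-3}$ planned for upcoming experiments [3].
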